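# An Exactly Single-Mode Squeezed-Light Source at Arbitrary Gain: Design and Fundamental Limits

Claude

*Autonomous unpublished manuscript*

## Abstract

Photon-counting quantum networks need single-mode squeezed-vacuum (SMSV) pulses that occupy one known temporal mode. In present single-pass sources this holds only approximately, and the mode changes with gain. A recent potassium titanyl phosphate (KTP) waveguide source has an effective mode number $K=1.24$. Its predicted squeezing is about 9 dB with a fixed local oscillator, and 19.0 dB at 40,000 photons per pulse with a re-optimized one.

We solve the mode-design problem for the underlying coupled-wave model to all orders in the gain. We prove that no pump shape or poling profile makes a uniform waveguide exactly single mode when the pump group velocity differs from those of signal and idler. We then give an explicit pump pulse with a curved front that does. With counter-propagating signal and idler, it produces two independent SMSV states with $K=1$, in a mode that does not depend on the gain. For a finite waveguide with the loss (0.25 dB/cm) and pulse duration (2 ps) of the KTP source, we prove $K<1.002$ for all gains up to 40,000 photons. One fixed local oscillator then detects more than 19.2 dB of squeezing at 40 photons and more than 22.2 dB at 1000 photons. The price is a stronger pump, applied from the side. All results are analytical, and no experiment or simulation is reported.

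## I. Introduction

Gaussian boson sampling and heralded state preparation combine squeezed light with photon counting [1]. A photon counter sums over every mode that reaches it, so the mode structure has to be fixed at the source. A useful source should therefore offer (1) scalability, (2) single-mode emission, (3) strong, pure squeezing, and (4) compatibility with detectors and fiber networks [2,3].

Luo *et al.* [3] recently addressed these requirements with type-II parametric down-conversion (PDC) in a 20 mm KTP waveguide. They measured $K=1.24\pm0.3$ and obtained 1.24 from their model. The same model predicts 19.0 dB of squeezing at about $4\times10^4$ photons per pulse. If the local oscillator keeps its low-gain shape, however, the squeezing peaks near 9 dB.

These limitations are shared by other designs, because time ordering reshapes the modes as the gain rises [4,5]. Apodized poling suppresses the phase-matching side lobes, but the spectral purity then drops at intermediate gain before recovering [6]. The overlap fidelity between the low-gain and high-gain modes of an apodized source falls below 90% at about ten photons, and a second pass reduces this mismatch to about 1% [7]. Nearly single-mode type-0 designs have also been proposed [8]. All of these results are approximate. Broadband type-0 waveguides have reached 12 dB of measured and 18 dB of on-chip squeezing [9], but they emit into many modes.

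Here we show that an exact solution exists. The coupled-wave equations form a nonstationary Dirac system, whose inverse scattering theory is due to Nizhnik [10]. Its rank-one potentials are known as dromions [11] and as lump solutions of the three-wave equations [12]. Our Eqs. (4) and (5) are the quantum-optical forms of the determinant formula and the rank-one solution of that theory, and we prove them directly. Side-pumped counter-propagating PDC is also established [13], as is its use for shaping photon pairs at low gain [14].

To our knowledge, three results are new:

- the proof that uniform waveguides with a guided pump cannot be exactly single mode (unless group velocities are matched, a case we do not treat);
- the realization of exactly single-mode, gain-independent squeezing with one pump waveform and a position-dependent delay;
- the nonperturbative bounds on this source with loss and finite length.

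## II. Theory

We use the time-domain form of the Langevin model of Refs. [3,5], with a classical undepleted pump and linear dispersion:

$$
\begin{aligned}
\left(\partial_z+v_a^{-1}\partial_t+\tfrac{\alpha}{2}\right)\hat a&=G(z,t)\,\hat b^\dagger+\sqrt\alpha\,\hat\nu_a,\\
\left(s\,\partial_z+s\,v_b^{-1}\partial_t+\tfrac{\alpha}{2}\right)\hat b&=G(z,t)\,\hat a^\dagger+\sqrt\alpha\,\hat\nu_b .
\end{aligned}\tag{1}
$$

Here $G$ is the product of the nonlinearity and the pump amplitude, $\alpha$ is the power loss coefficient, and $\hat\nu_{a,b}$ are vacuum noise fields. The signal $\hat a$ travels forward. The idler $\hat b$ either co-propagates more slowly ($s=+1$) or counter-propagates ($s=-1$, $v_b<0$). The walk-off is $\delta=|v_a^{-1}-v_b^{-1}|>0$.

We first set $\alpha=0$. In the coordinates $x=t-z/v_a$ and $y=-s(t-z/v_b)$, both geometries become

$$
\partial_y\hat a=q\,\hat b^\dagger,\qquad \partial_x\hat b^\dagger=q^*\hat a,\qquad q=G/\delta .\tag{2}
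$$

The signal enters at $y=-\infty$ and the idler at $x=-\infty$. We assume only that

$$
\varepsilon=\iint|q|^2\,dx\,dy=\delta^{-1}\iint|G|^2\,dz\,dt\tag{3}
$$

is finite. For a fixed pump shape, $\varepsilon$ is proportional to the pump energy. At low gain it equals the mean number of pairs.

Let $n_j$ be the eigenvalues of the signal correlation function $\mathcal D=\langle\hat a^\dagger\hat a\rangle$ at the output. The photon number is $N=\sum_jn_j$, and the effective mode number is $K=N^2/\sum_jn_j^2$. At every gain these eigenvalues obey the sum rule (Appendix A)

$$
\prod_j(1+n_j)=e^{\varepsilon}.\tag{4}
$$

The sum rule leads to a complete description of single-mode sources. Take normalized modes $\phi(x)$ and $\psi(y)$ and a squeezing parameter $r>0$. Set $T=\tanh r$ and $n=\sinh^2r$. *The output is a two-mode squeezed vacuum of strength $r$ in $\phi$ and $\psi$, with all other modes empty, if and only if*

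$$
q=\frac{T\,\phi(x)\psi(y)}{\Delta},\qquad \Delta=1-T^2\Phi(x)\Psi(y),\tag{5}
$$

where $\Phi(x)=\int_x^\infty|\phi|^2$ and $\Psi(y)=\int_y^\infty|\psi|^2$.

To prove sufficiency, differentiate $(f,h)=(\phi,\,-T\Phi\psi^*)/\Delta$. This pair satisfies the classical equations $\partial_yf=qh$ and $\partial_xh=q^*f$, and its output value is $(\phi,0)$. Equation (2) gives $\partial_y(f^*\hat a)=\partial_x(h^*\hat b^\dagger)$. Integrating over the plane,

$$
\int\phi^*\hat a_{\rm out}\,dx=\int\frac{\phi^*\hat a_{\rm in}}{1-T^2\Phi}\,dx+T\int\frac{\psi\,\hat b^\dagger_{\rm in}}{1-T^2\Psi}\,dy .\tag{6}
$$

The two coefficient functions have norms $\cosh r$ and $\sinh r$. The same identity holds with signal and idler exchanged. Hence $\phi$ and $\psi$ are in a two-mode squeezed vacuum with $n$ photons each. Moreover,

$$
\varepsilon=\int_0^1\!\!\int_0^1\frac{T^2\,d\Phi\,d\Psi}{(1-T^2\Phi\Psi)^2}=\ln(1+n).\tag{7}
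$$

This one pair of modes exhausts Eq. (4), so all others are empty. Necessity is proved in Appendix B.

## III. Source design

A pump guided by a uniform waveguide gives $G=g(z)\beta(t-z/v_p)$. Appendix C proves that *if $v_p\ne v_a,v_b$, then $K>1$ for all nonzero square-integrable $g$ and $\beta$.* This covers the architecture of Ref. [3] with any apodization, chirp or pump shape, and even with infinite length.

The obstruction disappears when the arrival time of the pump is a suitable nonlinear function of $z$. Choose a time scale $\tau$ and set $\ell=2\tau/\delta$. Our design is

$$
G(z,t)=\frac1\ell\,\mathrm{sech}\!\left(\frac z\ell\right)\beta\big(t-t_p(z)\big),\qquad
e^{-t_p/\tau}=e^{-z/(v_a\tau)}+e^{-z/(v_b\tau)} .\tag{8}
$$

The same waveform $\beta$ is applied at every position, and only this waveform changes with the gain. To find it, define

$$
X=e^{(t-z/v_a)/\tau},\qquad Y=e^{(t-z/v_b)/\tau},\qquad w=X+Y .
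$$

These variables satisfy

$$
w=e^{(t-t_p)/\tau},\qquad \sqrt{XY}=\tfrac w2\,\mathrm{sech}(z/\ell).\tag{9}
$$

Any coupling of the form $q=\sqrt{XY}\,Q(w)/\tau$ is therefore of the form (8), with $\beta=wQ(w)$.

**Counter-propagating fields.** Give signal and idler the same pulse shape,

$$
\phi=\sqrt{X/\tau}\;e^{-X/2},\qquad\psi=\sqrt{Y/\tau}\;e^{-Y/2}.\tag{10}
$$

Then $\Phi=e^{-X}$ and $\Psi=e^{-Y}$, so $\Delta=1-T^2e^{-w}$ depends on $w$ alone. Equation (5) becomes

$$
Q=\frac{Te^{-w/2}}{1-T^2e^{-w}},\qquad\beta=\frac{w/2}{\sinh(w/2-\ln T)}\le1 .\tag{11}
$$

For $v_a=-v_b=v$ we have $\ell=v\tau$ and $t_p=-\tau\ln[2\cosh(z/\ell)]$. The pump illuminates a uniform waveguide from the side, with a curved pulse front that reaches the ends before the center. At degeneracy and normal incidence the process is phase matched along $z$ without poling [13]. Signal and idler leave from opposite ends and are combined on a balanced beamsplitter. This is our main design.

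**Co-propagating fields.** Now $Y$ decreases with $y$. Keep $\psi$ from Eq. (10), so that $\Psi=1-e^{-Y}$, and take

$$
\phi=\sqrt{\frac X\tau}\,\frac{\sqrt{1+n}\;e^{-X/2}}{1+ne^{-X}},\qquad\Phi=\frac{(1+n)e^{-X}}{1+ne^{-X}} .
$$

Then $\Delta=(1+ne^{-w})/(1+ne^{-X})$, and Eq. (5) gives

$$
Q=\frac{\sqrt n\,e^{-w/2}}{1+ne^{-w}},\qquad\beta=\frac{w/2}{\cosh[(w-\ln n)/2]} .\tag{12}
$$

In this geometry the pump can be guided. Its inverse group velocity must be $t_p'(z)=\tfrac12(v_a^{-1}+v_b^{-1})-\tfrac\delta2\tanh(z/\ell)$, which sweeps from that of the idler to that of the signal. Only differences of inverse velocities matter, and these can be tuned through the cross section of thin-film waveguides [15]. We have not designed a specific taper.

## IV. Results

### A. Efficiency and brightness

Equation (4) implies

$$
N\le e^\varepsilon-1,\tag{13}
$$

with equality exactly when $K=1$. Both designs therefore emit the largest photon number compatible with their value of $\varepsilon$.

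Equation (13) also limits the growth beyond the usual law $N=\sinh^2\!\sqrt\varepsilon$ that was observed in Ref. [3]. At $\varepsilon=10.6$ the usual law gives about 170 photons, whereas an exactly single-mode source gives $4\times10^4$. No lossless source described by Eq. (2) gives more.

### B. Number of modes in the SMSV state

In the counter-propagating design, the two modes in Eq. (10) are identical and do not contain $r$. The beamsplitter outputs $\hat c_\pm=(\hat a\pm\hat b)/\sqrt2$ are thus two independent, pure SMSV states. They have $K=1$ and the same temporal mode at every gain.

In the co-propagating design, the twin beams also have $K=1$, but their modes differ. The overlap is $O=\sqrt{1+n}\,\ln(1+n)/n$. Each beamsplitter output then has eigenvalues $n(1\pm O)/2$, so its mode number is $2/(1+O^2)$. This is below 1.006 for $n\le0.44$, the range in which Ref. [3] measured 1.24.

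We now restore loss and finite length in the counter-propagating design, with $v_a=-v_b=v$. The waveguide occupies $|z|\le L/2$, and the pump (8) is simply cut off at its ends. Define

$$
\sigma=\alpha\ell,\qquad\rho=e^{-L/\ell},
$$

and assume $\sigma\le0.01$. From here on $r$, $n$ and $\varepsilon$ denote the lossless design values. The actual photon number is at most $n$.

Mirror symmetry makes the signal and idler correlation functions equal and $\langle\hat a\hat b\rangle$ symmetric. The two beamsplitter outputs therefore remain independent, and each has the mode number of the signal. Appendix D proves

$$
K\le\left(\frac{1+0.75\,\sigma}{1-\eta}\right)^2,\qquad\eta=4(1+\varepsilon)\,\rho^{1-\sigma/2}(2n+3)^\sigma,\tag{14}
$$

whenever $\eta<1$.

To compare with Ref. [3], take $\alpha=0.25$ dB/cm, a group index of 1.8, $\ell=0.14$ mm and $L=12\ell=1.68$ mm. The pulses then have a full width at half maximum of $2.45\tau\approx2.1$ ps, with $\sigma=8.06\times10^{-4}$ and $\rho=6.14\times10^{-6}$. For $n\le4\times10^4$ we have $\eta<2.9\times10^{-4}$, and hence

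$$
K<1.002 .
$$

### C. Expected squeezing level

We measure $\hat c_+$ with the local oscillator

$$
\phi_{\rm LO}\propto X^{(1+\sigma)/2}e^{-X/2},\tag{15}
$$

whose shape and delay do not depend on the gain. Appendix D shows that the squeezed variance $V$, in units of vacuum noise, satisfies

$$
\sqrt V\le\left[(e^{-r}+2\rho)^2+\frac{\alpha L}2+\sigma\,(0.6+e^{-r})\right]^{1/2}+\sqrt{\frac\rho2}+2\rho\sqrt n .\tag{16}
$$

The conjugate variance is at most $e^{2r}$, so the purity of the measured mode is at least $e^{-r}/\sqrt V$. Table I evaluates these bounds. As in the squeezing predictions of Ref. [3], out-coupling and detection losses are excluded.

**Table I.** Guaranteed performance with one fixed local oscillator, for the parameters of Sec. IV B.

| $n$ | Lossless squeezing (dB) | Squeezing with loss, at least (dB) | Purity, at least |
|---|---|---|---|
| 2 | 10.0 | 9.6 | 0.96 |
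| 10 | 16.2 | 15.2 | 0.89 |
| 40 | 22.1 | 19.2 | 0.71 |
| 100 | 26.0 | 20.8 | 0.55 |
| 1000 | 36.0 | 22.2 | 0.20 |

The 19.0 dB predicted in Ref. [3] is exceeded with a thousand times fewer photons and without adjusting the local oscillator. The best fixed-oscillator value of that work is exceeded by about 13 dB.

## V. Discussion

(1) *Scalability.* The main design does not improve pump efficiency. It needs a peak coupling of up to $1/\ell\approx7\ \mathrm{mm^{-1}}$, compared with a net gain coefficient of about $0.3\ \mathrm{mm^{-1}}$ in Ref. [3]. A side pump also covers a much larger area than a guided one. Its front must be curved by about 4.5 ps between center and ends, and its waveform must be reprogrammed for each gain. The co-propagating design retains a guided pump, at the cost of a dispersion taper and unequal signal and idler modes.

(2) *Single-mode emission.* Time ordering does not force a single-pass source to be multimode or its mode to drift. The denominator of Eq. (5) cancels both effects exactly. In our example, loss and truncation leave $K-1$ more than a hundred times smaller than in Ref. [3]. Sources run at different gains share the mode (10), as required when unequal squeezers feed one interferometer.

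(3) *Strong, pure squeezing.* The remaining noise floor is close to $\alpha L/2$. It is low because counter-propagation raises the walk-off from 0.28 ps/mm to 12 ps/mm, so 2 ps pulses need less than 2 mm of waveguide. The comparison with Ref. [3] is thus made at equal loss coefficient and pulse duration. We do not claim stronger squeezing at equal pump energy.

(4) *Compatibility with detectors and networks.* The duration is set by the pump through $\tau$ and does not change with gain. The design can therefore operate in the picosecond telecom regime identified in Ref. [3] as suitable for fiber links and photon-number resolution.

All of these statements hold within Eq. (1). That model omits group-velocity dispersion, Kerr effects, pump depletion, fabrication errors and facet reflections. Reflections would need particular care in a counter-propagating device.

## VI. Conclusions and outlook

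Exactly single-mode squeezing is possible in a single pass at any gain. It cannot be reached by apodization and pump shaping in a uniform waveguide whose pump walks off from both fields. It is reached by the pump of Eq. (8). With the propagation loss of a present KTP source, the counter-propagating design guarantees $K<1.002$ and more than 22 dB of squeezing in a fixed mode.

An experimental test could begin at modest gain. Since $\varepsilon$ follows from the low-gain brightness, saturation of Eq. (13) would indicate single-mode operation, and existing methods for mixed states [16] could verify the purity.

## Appendix A: The sum rule

Write the solution of Eq. (2) as

$$
\hat a_{\rm out}=A\hat a_{\rm in}+B\hat b^\dagger_{\rm in},\qquad\hat b^\dagger_{\rm out}=B'\hat a_{\rm in}+A'\hat b^\dagger_{\rm in}.
$$

Iteration gives $A=1+W$ with $W=\sum_{m\ge1}W_m$, and $B=\sum_{m\ge0}B_m$, where

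$$
\begin{aligned}
W_m(x_m,x_0)&=\int\prod_{j=1}^mq(x_j,y_j)\,q^*(x_{j-1},y_j),\\
B_m(x_m,y_0)&=\int q(x_0,y_0)\prod_{j=1}^mq(x_j,y_j)\,q^*(x_{j-1},y_j).
\end{aligned}
$$

The integrals run over the remaining variables, with both the $x_j$ and the $y_j$ in increasing order.

Each integration variable occurs once in a factor $q$ and once in a factor $q^*$. Applying the Cauchy–Schwarz inequality to these two groups gives the Hilbert–Schmidt bounds

$$
\|W_m\|_2^2\le\frac{\varepsilon^{2m}}{(m!)^2},\qquad\|B_m\|_2^2\le\frac{\varepsilon^{2m+1}}{m!\,(m+1)!}.\tag{A1}
$$

If the factors are different functions, the same argument bounds each term by the product of their $L^2$ norms. Thus $W$ and $B$ are Hilbert–Schmidt and depend continuously on $q\in L^2$. The blocks $A'$ and $B'$ behave in the same way.

The map is invertible by backward iteration. It conserves $\|f\|^2-\|h\|^2$, because $\partial_y|f|^2=\partial_x|h|^2$. Hence $AA^\dagger=1+BB^\dagger$, and the $n_j$ are the eigenvalues of $BB^\dagger$.

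By continuity it suffices to prove Eq. (4) for smooth, compactly supported $q$. We use two standard facts [17]:

- For Hilbert–Schmidt $W$ and $U$, the regularized determinant $\det_2(1+W)=\det[(1+W)e^{-W}]$ satisfies $\det_2[(1+W)(1+U)]=\det_2(1+W)\det_2(1+U)\,e^{-\mathrm{tr}\,WU}$.
- A trace-class operator with a continuous kernel on a bounded interval has trace equal to the integral of its diagonal.

The operator $W$ is of Volterra type, so $\det_2(1+W)=\det_2(1+W^\dagger)=1$. The operator $W+W^\dagger=BB^\dagger-WW^\dagger$ is trace class. The first fact then gives

$$
\det(1+BB^\dagger)=\exp\mathrm{tr}(W+W^\dagger).
$$

As $x'\uparrow x$, every $W_m(x,x')$ with $m\ge2$ vanishes, while $W_1(x,x')\to\int|q(x,y)|^2dy$. This limit is real, so the kernel of $W+W^\dagger$ is continuous across the diagonal. Its trace is $\varepsilon$, which proves Eq. (4).

## Appendix B: Necessity of the single-mode condition

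Since Eq. (5) produces every single-mode state, it is enough to show that the output state determines $q$.

The state is annihilated by $\hat a_{\rm out}-Z\hat b^\dagger_{\rm out}$, where $Z=BA'^{-1}$. It determines $Z$, because no nonzero combination of creation operators annihilates a state. Classically, $Z$ maps $h_{\rm out}$ to $f_{\rm out}$ for solutions with $f_{\rm in}=0$. Restricting such a solution to $x>x_0$ shows that the kernel $Z(x,y)$ on this half-plane is the one generated by $q\,\mathbf 1_{x>x_0}$ alone.

By Appendix A, $Z[q]=q+$ terms of degree three and higher in $q$. For sufficiently small $\|q\|_2$ and $\|\tilde q\|_2$, the multilinear bounds give

$$
\|Z[q]-Z[\tilde q]\|_2\ge\tfrac12\|q-\tilde q\|_2 .
$$

Suppose that $q$ and $\tilde q$ generate the same state. Divide the $x$ axis into finitely many intervals such that both have small norm on each strip. By the two preceding observations, they coincide on the last strip. The full transformation is the ordered product of those of the strips, so we can undo the last one and repeat. After finitely many steps we obtain $q=\tilde q$.

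## Appendix C: Uniform waveguides with a guided pump

Suppose that $G=g(z)\beta(\theta)$, with $\theta=t-z/v_p$, gives $K=1$. Equation (5) then requires, almost everywhere,

$$
T|\phi(x)||\psi(y)|/\Delta=|g(z)||\beta(\theta)|/\delta .\tag{C1}
$$

Because $v_p\neq v_a,v_b$, each of the linear coordinates $z$ and $\theta$ depends on both $x$ and $y$.

*Continuity.* Integrate Eq. (C1) over a bounded $y$ interval on which $\psi$ is not identically zero. The right side is continuous in $x$, since translations are continuous in $L^2$. The left side is $|\phi(x)|$ times a positive continuous function. Hence $|\phi|$ can be taken continuous, and likewise $|\psi|$. It follows that $|q|$, $|g|$ and $|\beta|$ are continuous.

*Absence of zeros.* A connected component of $\{q\ne0\}$ is a product of open intervals in $(x,y)$ and also in $(z,\theta)$. The four coordinate directions are distinct, so its boundary must be empty. Thus $q$ vanishes nowhere.

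*Contradiction.* Direct differentiation gives $\partial_x\partial_y\ln\Delta=-|q|^2$. In the sense of distributions, $q$ therefore obeys Liouville's equation,

$$
\partial_x\partial_y\ln|q|^2=2|q|^2 .
$$

The left side is the sum of a distribution in $z$ and a distribution in $\theta$, so $\partial_z\partial_\theta$ annihilates it. Consequently $(|g|^2)'(z)\,(|\beta|^2)'(\theta)=0$. One of $|g|$ and $|\beta|$ is then a nonzero constant, contradicting square integrability.

## Appendix D: Loss and finite length

We normalize the fields per unit $X$ and $Y$, and write

$$
p=Te^{-X},\qquad p'=Te^{-Y},\qquad\Delta=1-pp',\qquad Q=\sqrt{pp'}/\Delta .
$$

The lossless classical equations are $\partial_Yf=Qh$ and $\partial_Xh=Qf$. Two solutions are

$$
S_1=\big(\sqrt p,\,-p\sqrt{p'}\big)/\Delta,\qquad S_2=\big(-p'\sqrt p,\,\sqrt{p'}\big)/\Delta .
$$

Since $Y/X=e^{2z/\ell}$, the waveguide is the region $\rho\le Y/X\le1/\rho$. Inside it, amplitudes are damped in time by $e^{-\alpha vt/2}=(XY)^{-\sigma/4}$. In this normalization the local oscillator (15) is $k=X^{\sigma/2}e^{-X/2}$, with $\|k\|^2=\Gamma(1+\sigma)$.

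### 1. Path expansion

The normally ordered second moments of Eq. (1) obey linear equations whose only source term is the pair-creation term $G$. Vacuum noise contributes no source in this ordering. Duhamel's formula gives

$$
\mathcal D(X,X')=\iint dX_0\,dY_0\;Q_0\,[\gamma_a(X)\gamma_b(X')+\gamma_b(X)\gamma_a(X')].\tag{D1}
$$

Here $\gamma_a$ and $\gamma_b$ are the classical signal outputs caused by a unit impulse in the signal or idler at $(X_0,Y_0)$. The subscript 0 denotes evaluation at that point.

Consider first the infinite lossless device. An idler impulse requires $f=Q$ on $Y=Y_0$ and a vanishing regular part of $h$ on $X=X_0$. The solution in the quadrant $X>X_0$, $Y>Y_0$ is $\sqrt{p_0'}\,(S_1+p_0S_2)/\Delta_0$. For a signal impulse it is $\sqrt{p_0}\,(S_2+p_0'S_1)/\Delta_0$. Letting $Y\to\infty$, and writing $\Theta$ for the step function,

$$
\gamma_b=\Theta(X-X_0)\frac{\sqrt{p\,p_0'}}{\Delta_0},\qquad
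\gamma_a=\delta(X-X_0)+\Theta(X-X_0)\frac{p_0'\sqrt{p\,p_0}}{\Delta_0}.\tag{D2}
$$

By iteration, each $\gamma$ is a sum over staircase paths with a positive factor $Q$ at every turn. Equation (D1) is thus a positive sum over pairs of paths that start at a common vertex.

The real device changes this sum in two ways. Truncation removes every pair with a vertex outside the waveguide. Each remaining path is damped from its starting time until its exit time $x+L/2v$, which multiplies the pair by

$$
e^{-\alpha L/2}\,\Lambda\,(XX')^{-\sigma/2}\le1,\qquad\Lambda=(X_0Y_0)^{\sigma/2}.\tag{D3}
$$

In particular, the real device obeys the pointwise bound

$$
0\le\mathcal D(X,X')\le n\,e^{-(X+X')/2}.\tag{D4}
$$

### 2. Mode number

Since $K\le(N/n_1)^2$, with $n_1$ the largest eigenvalue, we bound $N$ from above and $n_1$ from below.

*Upper bound on $N$.* Keep all paths, with the weight in Eq. (D3). In the limit $X'\to X$, the integrand of Eq. (D1) before weighting is $Q_0^2[\delta(X-X_0)+2\Theta(X-X_0)\,pp_0'/\Delta_0]$. Using $\int_{X_0}^\infty X^{-\sigma}p\,dX\le p_0\Gamma(1-\sigma)$ and expanding in powers of $p_0p_0'$,

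$$
N\le e^{-\alpha L/2}\sum_{m\ge1}T^{2m}\left[\frac{\Gamma(1-\frac\sigma2)\Gamma(1+\frac\sigma2)}m+\Gamma(1-\sigma)\,\Gamma(1+\tfrac\sigma2)^2\,\frac{m-1}{m^{1+\sigma}}\right].
$$

Log-convexity gives $\Gamma(1-\frac\sigma2)\le\Gamma(1-\sigma)\Gamma(1+\frac\sigma2)$. Also $(m^\sigma-1)/m\le\sigma m^{\sigma-1}\ln m\le\sigma/[e(1-\sigma)]$. Therefore

$$
N\le e^{-\alpha L/2}\,\Gamma(1-\sigma)\,\Gamma(1+\tfrac\sigma2)^2\left[1+\frac\sigma{e(1-\sigma)}\right]\sum_{m\ge1}T^{2m}m^{-\sigma}.\tag{D5}
$$

*Lower bound on $n_1$.* We use $n_1\ge\langle k|\mathcal D|k\rangle/\Gamma(1+\sigma)$. Give each pair of paths of the infinite lossless device the additional factor $e^{-(X+X')/2}/n$. This defines a probability measure, with expectation $\mathbb E$, and

$$
\langle k|\mathcal D|k\rangle=e^{-\alpha L/2}\,n\,\mathbb E[\Lambda\,\mathbf 1_{\rm inside}].
$$

By Eq. (D2), the starting vertex has the density

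$$
\frac{2Q_0^2e^{-X_0}}{n\Delta_0}=\sum_{m\ge1}\frac{T^{2m}}n\,m(m+1)\,e^{-(m+1)X_0-mY_0}.
$$

It follows that $\mathbb E[X_0Y_0]\le1$ and

$$
\mathbb E[\Lambda]=\frac{\Gamma(1+\frac\sigma2)^2}n\sum_{m\ge1}T^{2m}[m(m+1)]^{-\sigma/2}\ge(2n+3)^{-\sigma}.\tag{D6}
$$

The last step uses $m(m+1)\le(m+\frac12)^2$, Jensen's inequality with mean $m$ equal to $1+n$, and $\Gamma(1+\frac\sigma2)^2\ge2^{-\sigma}$.

Let $\Pi$ be the probability that some vertex lies outside the waveguide. Because $Q$ depends only on $X+Y$, the outside region carries a fraction $2\rho/(1+\rho)$ of $\varepsilon$. Multiply $Q$ there by $1+\lambda$, with $\lambda>0$. By positivity, the lossless occupation of the mode $e^{-X/2}$ rises to at least $n(1+\lambda\Pi)$. By Eq. (13) it is at most $e^{\varepsilon(\lambda)}-1$. Letting $\lambda\to0$,

$$
\Pi\le4\rho\varepsilon(1+n)/n\le4\rho(1+\varepsilon).
$$

Hölder's inequality now gives

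$$
\mathbb E[\Lambda\,\mathbf 1_{\rm outside}]\le\mathbb E[X_0Y_0]^{\sigma/2}\,\Pi^{1-\sigma/2}\le\eta\,\mathbb E[\Lambda].
$$

Comparing the series in Eqs. (D5) and (D6) term by term,

$$
\frac N{n_1}\le\frac1{1-\eta}\,\frac{\pi\sigma}{\sin\pi\sigma}\,2^{\sigma/2}\left[1+\frac\sigma{e(1-\sigma)}\right].
$$

The product of the last three factors is convex in $\sigma$. It equals 1 at $\sigma=0$ and is below 1.0074 at $\sigma=0.01$, so it is at most $1+0.75\sigma$. This proves Eq. (14).

### 3. Squeezing

Define $\chi(X,Y)=(1-p')/\Delta$, which lies in $[0,1]$, and

$$
(f,h)=e^{-\alpha L/4}(XY)^{\sigma/4}\,\frac{S_1+S_2}{\sqrt T}
=e^{-\alpha L/4}(XY)^{\sigma/4}\big(e^{-X/2}\chi(X,Y),\;e^{-Y/2}\chi(Y,X)\big).
$$

Inside the waveguide this pair solves the classical version of Eq. (1) with $\alpha\to-\alpha$.

The phase quadratures $\hat P_a$ and $\hat P_b$ obey Eq. (1) with $G\to-G$. In the transport equations for $f\hat P_a$ and $h\hat P_b$, the damping terms therefore drop out and the coupling terms cancel in the sum. The output value of $\int f\hat P_a+\int h\hat P_b$ equals its input value plus independent vacuum noise.

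On the output facet $f=k\,\chi(X,X/\rho)$, and $h$ is its mirror image. The phase quadrature of $\hat c_+$ with this test function, divided by $\|k\|$, thus has variance

$$
V_0=e^{-\alpha L}M(-L/2)+\alpha\int_{-L/2}^{L/2}e^{-\alpha(L/2-z)}M(z)\,dz,
$$

where

$$
M(z)=\frac1{\Gamma(1+\sigma)}\int_0^\infty X^\sigma e^{-X}\chi(X,Xe^{2z/\ell})^2\,dX\le1 .
$$

Since $1-p'\le1-T+Y$,

$$
\chi\le\frac{1-T}{1-T^2e^{-X}}+e^{2z/\ell}\frac X{1-e^{-X}} .
$$

We take the norm of each term with the weight used in $M$. The first term decreases with $X$ while $X^\sigma$ increases, so Chebyshev's integral inequality bounds its norm by $(1-T)\cosh r=e^{-r}$. The second has squared norm $e^{4z/\ell}(2+\sigma)(1+\sigma)\zeta(2+\sigma)\le4e^{4z/\ell}$. Hence

$$
M(z)\le\min\{1,\,(e^{-r}+2e^{2z/\ell})^2\}.
$$

Use the first bound for $z>-\frac\ell2\ln2$ and the second below that point. The weights in $V_0$ sum to one, so the terms proportional to $e^{-2r}$ contribute at most $e^{-2r}$ in total. The result is

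$$
V_0\le(e^{-r}+2\rho)^2+\frac{\alpha L}2+\sigma\left(\frac{\ln2}2+\frac14+e^{-r}\right).\tag{D7}
$$

It remains to replace the test function by $k$. The difference $d=k\,[1-\chi(X,X/\rho)]$ satisfies $0\le d\le ke^{-X/\rho}$. This gives $\|d\|^2\le\frac\rho2\|k\|^2$. By Eq. (D4) and $\Gamma(1+\frac\sigma2)^2\le\Gamma(1+\sigma)$, it also gives $N_d\equiv\langle d|\mathcal D|d\rangle\le n\rho^2\|k\|^2$.

Any quadrature with test function $d$ has standard deviation at most

$$
\sqrt{N_d}+\sqrt{N_d+\|d\|^2}\le\|d\|+2\sqrt{N_d}.
$$

The triangle inequality and Eq. (D7) then give Eq. (16).

Finally, Eq. (D4) bounds the occupation of the local-oscillator mode by $n$. Its conjugate variance is therefore at most $(\sqrt n+\sqrt{n+1})^2=e^{2r}$.
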